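\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\GRID}{\operatorname{GRID}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gaps}{\operatorname{gaps}}
\newcommand{\eps}{\varepsilon}

\title{Online Bin Packing with Per-Bin Maximum Delay:\\
Below Two in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Items of size at most one arrive over time and must be dispatched in unit
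bins. Each bin costs one plus the waiting time of its oldest item. Lu, Ren,
and Liu gave polynomial-time algorithms for this problem with competitive
ratios $2$ (randomized) and $1+\sqrt3$ (deterministic). We give a randomized
polynomial-time algorithm with strict ratio $1.78$ against an oblivious
adversary, using a constant number of random bits. This is within $0.037$ of
the best possible: unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time
algorithm has strict ratio below $1.743$. The algorithm chooses at random
between a Next-Fit buffer and periodic batching. Its analysis shows that
approximate packing loses essentially one bin per connected block of the
optimum, however many batches the block meets. We also prove that Next Fit
with a unit silence timer is strictly $2$-competitive, which settles the
deterministic problem. With unrestricted computation, we lower the randomized
ratio from $1+1/\sqrt2$ to $5/3$. Thus, unless $\mathrm{NP}=\mathrm{RP}$,
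unrestricted computation improves the randomized ratio, although it cannot
improve the deterministic one.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A dispatcher who holds a partly filled bin may save a bin later, but pays for
the wait now. In \emph{online bin packing with per-bin maximum delay},
introduced by Lu, Ren, and Liu~\cite{lrl}, that wait is charged once per bin.
Sealing a set $B$ of total size at most one at time $t$ costs
$1+t-\min_{i\in B}a_i$, where $a_i$ is the arrival time of item $i$. All items
must be sealed, and the algorithm is never told that the input is over.

The main theorem of~\cite{lrl} is a randomized polynomial-time algorithm with
strict ratio $2$. It runs Next Fit on one buffer and empties the buffer after
a random period without arrivals. The same paper obtains the deterministic
ratio $1+\sqrt3$. By solving an NP-hard packing problem at the points of a
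time grid, it improves the two ratios to $1+1/\sqrt2$ and $(3+\sqrt5)/2$. Its
lower bounds, $e/(e-1)$ and $2$, come from inputs that fit in a single bin.

Can an efficient algorithm get below the factor two of Next Fit? And does
capacity raise the optimal ratios above their one-bin values? The second
question is left open in~\cite{lrl}. We answer the first affirmatively. For
the second, the answer is no for deterministic algorithms, and yes for
efficient randomized algorithms unless $\mathrm{NP}=\mathrm{RP}$.

\paragraph{The main result and the idea of its proof.}
Our algorithm, Silence-or-Grid, is strictly $1.78$-competitive and runs in
polynomial time on a Turing machine (Theorem~\ref{thm:main}). Before the first
arrival it chooses one of the two service rules of~\cite{lrl}: Next Fit with a
silence timer, or batching on a randomly shifted grid. Three observations make
this mixture better than two.

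First, cut the input wherever no optimal bin has items on both sides, and call
the pieces \emph{blocks}. On a block with $k$ optimal bins, capacity costs
Next Fit at most $2(k-1)$ additional bins, whatever its buffer holds when the
block begins.

Second, the grid does not need exact packing. An efficient packer may use
three bins where two suffice, and such a loss in every phase would erase the
advantage of the grid. The loss disappears, however, if an oldest bin of the
comparison packing has a little free room. We add one empty bin at the start
of a block and pass its room along a chain of overlapping optimal bins, as in
a relay. Every phase then has room, and no span is added. This is the main new
step.

Third, the time from an arrival to the next grid point is uniform. We subtract
this uniform part from an exponential density and draw the silence threshold
from what remains. Together the two modes then wait exactly as an exponential
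threshold rule does.

\paragraph{Other guarantees and a computational barrier.}
The first observation alone shows that a unit timer is $2$-competitive, which
is optimal for deterministic algorithms (Theorem~\ref{thm:det}). Mixing this
rule with an exactly packed grid gives ratio $5/3$ (Theorem~\ref{thm:oracle}).
In the other direction, a \textsc{Partition} instance followed by a random
stream of tiny items forces ratio more than $1.743$ on efficient algorithms
unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:lower}). We do not close
the gap between $1.743$ and $1.78$. The running time in
Theorem~\ref{thm:main} is a polynomial of very large degree; the deterministic
algorithm needs $O(1)$ arithmetic operations per item.

\paragraph{Related work.}
The closest work is~\cite{lrl}, from which we take the model, the span formula
for the optimum, both service rules, and the method of charging gap by gap.
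Without capacity the problem is TCP acknowledgment with per-batch maximum
delay, for which Dooly, Goldman, and Scott~\cite{dooly} found the
deterministic ratio $2$. For equal item sizes, the ratio $2$ is proved
in~\cite{line}. Subadditive service costs with one delay charge per service
admit the ratios $2$ and $e/(e-1)$~\cite{covering}; that result does not
apply here, since bins sealed together pay separate delays. Our blocks
resemble the components of waiting intervals used in its offline normal form.
Bin packing with a delay charge for every item is studied
in~\cite{azar,epstein}.

Exponential thresholds are classical~\cite{kmmo,kkr}, and a rescaled form of
the density we use appears in~\cite{covering}. The pairing argument for Next
Fit goes back to Johnson~\cite{johnson}. Our packing routine uses the linear
grouping of Fernandez de la Vega and Lueker~\cite{fl}, with the age classes
and oldest-first filling of~\cite[Appendix~D]{lrl}. What we add to it is that
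room removes the additive error. Our lower bound adapts the equalizing
distribution of~\cite[Section~6]{lrl}. A precedent for online lower bounds
based on NP-hardness is Korman's bound for set cover~\cite{korman}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes notation, and Section~\ref{sec:offline}
constructs the relay. Sections~\ref{sec:main} and~\ref{sec:det} analyze the
randomized and deterministic algorithms. Section~\ref{sec:lower} proves the
lower bound, and Section~\ref{sec:beyond} treats exact packing and offline
approximation. The appendices contain the discretization and the packing
routine.

\section{Preliminaries}
\label{sec:model}

An input has items $1,\dots,n$ with sizes $s_i\in(0,1]$ and arrival times
$0\le a_1\le\dots\le a_n$; we may assume $n\ge1$. Write
$\vol(B)=\sum_{i\in B}s_i$. At any time $t$, an algorithm may seal disjoint
nonempty sets $B$ of pending items with $\vol(B)\le1$, paying
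$1+t-\min_{i\in B}a_i$ for each. Arrivals at time $t$ are processed, in index
order, before a timer or grid point due at $t$.

An algorithm is \emph{strictly $\rho$-competitive} if
$\E[\ALG]\le\rho\OPT$ on every input fixed independently of its random seed.
It runs in \emph{polynomial time} if, on rational input, a Turing machine with
fair random bits carries out its whole execution in time polynomial in the
input length.

An \emph{interval} $[u,v]$ is a nonempty set $\{u,\dots,v\}$ of consecutive
item indices. The \emph{hull} of a set $B$ is $[\min B,\max B]$. Gap $j$ lies
between items $j$ and $j+1$ and has length $g_j=a_{j+1}-a_j$. We say that $B$
\emph{crosses} the gaps in $\gaps(B)=\{j:\min B\le j<\max B\}$.

Both service rules are described by one charge. For $g\in[0,\infty]$ and
$y\ge0$, put
\[
 c(g,y)=\min\{g,y\}+\mathbf 1[y<g].
\]
This is the cost of waiting up to $y$ for an item that comes after time $g$,
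and opening a new bin if it comes too late. For an interval $I$ and a bounded
random variable $Z\ge0$, put
\begin{equation}
 \label{eq:C}
 C_Z(I)=1+\E[Z]+\sum_{j\in\gaps(I)}\E[c(g_j,Z)].
\end{equation}
This quantity is linear in the distribution of $Z$.

\section{Offline Blocks and Relay Intervals}
\label{sec:offline}

Fix an optimal partition of the items into bins, and let $q_j$ be the number
of its bins that cross gap $j$. Cutting $[1,n]$ at all gaps with $q_j=0$ gives
intervals called \emph{blocks}. A block $J$ is the union of some number $k_J$
of optimal bins, so $\vol(J)\le k_J$. Put
$\sigma_J=\sum_{j\in\gaps(J)}q_jg_j$. The following facts are
from~\cite[Section~3]{lrl}, restated for blocks.

\begin{lemma}[Block form of the optimum]
\label{lem:blocks}
We have $\OPT=\sum_J(k_J+\sigma_J)$. Every gap $j$ inside a block has
$q_j\ge1$ and $g_j\le1$.
\end{lemma}

\begin{proof}
A bin is cheapest when sealed at its last arrival, and it then costs one plus
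the total length of the gaps it crosses. Summing gives the formula. Splitting
a bin at a crossed gap $j$ costs one and saves at least $g_j$, so optimality
forces $g_j\le1$.
\end{proof}

A batch of consecutive arrivals can be packed by restricting the optimal bins
to it. We now modify these bins so that every batch has an oldest bin with
free room. A bin whose first items precede the batch has the room that those
items would have used. Until a bin has gained such room, we let an earlier bin
carry its items.

Call disjoint feasible bins $B_1,\dots,B_m$, with hulls $[f_i,z_i]$, a
\emph{chain} if $f_i\le f_{i+1}\le z_i\le z_{i+1}$ for all $i<m$. The hull of
the chain is $H=[f_1,z_m]$. Given an interval $P$ and an indexed family of
intervals, an assignment of some items of $P$ is \emph{valid} if it uses only
members $I$ that meet $P$, and gives each such $I$ total size at most one and
only items of index at least $\min(I\cap P)$.

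\begin{lemma}[Relay along a chain]
\label{lem:chain}
For every chain $B_1,\dots,B_m$ with hull $H$, there are intervals
$I_0,\dots,I_m\subseteq H$ with the following properties.
\begin{enumerate}
\item[(i)] No gap is crossed by more of these intervals than bins of the chain.
\item[(ii)] For every interval $P$ meeting $H$, the chain's items in $P$ have
a valid assignment in which some interval containing $\min(P\cap H)$ has load
at most $1-2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the \emph{pivot} $p_i$ be the first item of $B_i$ such that
\begin{equation}
 \label{eq:pivot}
 \vol\{x\in B_i:x>p_i\}\le1-2^{-i}.
\end{equation}
It exists because $z_i$ satisfies this inequality. The \emph{head} of $B_i$
consists of its items before $p_i$. The head has volume less than $2^{-i}$:
if it is nonempty, its last item fails~\eqref{eq:pivot}, so the rest of $B_i$
has volume greater than $1-2^{-i}$. Define
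\[
 I_0=[f_1,p_1],\qquad
 I_i=[p_i,\max\{z_i,p_{i+1}\}]\quad(1\le i<m),\qquad
 I_m=[p_m,z_m].
\]

For (i), divide the gaps crossed by $B_i$ into its front gaps,
$\gaps([f_i,p_i])$, and its back gaps, $\gaps([p_i,z_i])$. The interval $I_0$
crosses the front gaps of $B_1$, and $I_m$ crosses the back gaps of $B_m$. For
$1\le i<m$ we have $f_{i+1}\le z_i$, so $I_i$ crosses only back gaps of $B_i$
and front gaps of $B_{i+1}$. Each front and each back is used by one interval,
which proves (i).

For (ii), observe that $I_0\cup\dots\cup I_{i-1}$ is an initial segment of $H$
containing $p_1,\dots,p_i$, for $1\le i\le m$. This follows by induction,
since $I_i$ starts at $p_i$ and ends no earlier than $p_{i+1}$. Adding $I_m$
gives all of $H$. Let $u=\min(P\cap H)$, and let $h$ be the least index with
$u\in I_h$. Then $u>p_i$ for $1\le i\le h$. Hence $P$ contains no head item of
$B_1,\dots,B_h$, and $\vol(B_h\cap P)\le1-2^{-h}$ by~\eqref{eq:pivot}. The
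last inequality also holds for $h=0$ if we put $B_0=\varnothing$.

Assign all head items in $P$ to $I_h$, and assign every other item of
$B_i\cap P$ to $I_i$. An item of the second kind lies in $I_i\cap P$, and an
item of the first kind has index at least $u=\min(I_h\cap P)$. For $i\ne h$,
the interval $I_i$ receives a subset of $B_i$. The load of $I_h$ is at most
\[
 1-2^{-h}+\sum_{i=h+1}^m2^{-i}=1-2^{-m}.\qedhere
\]
\end{proof}

The guaranteed room halves with each bin of the chain. To keep it bounded
below, we restart the relay after every $M$ bins.

\begin{lemma}[Relay through a block]
\label{lem:relay}
Let $M\ge1$ be an integer. Every block $J$ has a family $\mathcal I_J$ of at
most $k_J+1+(k_J-1)/M$ subintervals with the following properties.
\begin{enumerate}
\item[(i)] Gap $j$ is crossed by at most $q_j$ members of $\mathcal I_J$.
\item[(ii)] For every interval $P$ meeting $J$, the items of $P\cap J$ have a
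valid assignment in which some member containing $\min(P\cap J)$ has load at
most $1-2^{-M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_1$ be the optimal bin containing $\min J$. While $z_i<\max J$, let
$B_{i+1}$ be the optimal bin with the largest last index among those crossing
gap $z_i$. Then $f_{i+1}\le z_i<z_{i+1}$. Clearly $f_1<f_2$. For $i\ge2$, the
choice of $B_i$ shows that $B_{i+1}$ does not cross gap $z_{i-1}$, so
$f_{i+1}>z_{i-1}\ge f_i$. Thus the selected bins form a chain with hull $J$.

Divide it into at most $\lceil k_J/M\rceil\le1+(k_J-1)/M$ consecutive chains
of at most $M$ bins each, and apply Lemma~\ref{lem:chain} to each of them.
Every unselected bin of $J$ contributes its own hull, to which its items in
$P$ are assigned. Each chain contributes one more interval than it has bins,
so the count and (i) follow. The item $\min(P\cap J)$ lies in the hull of some
chain and is the first item of $P$ in that hull. That chain supplies the
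member required in (ii).
\end{proof}

The families $\mathcal I_J$ are used only in the analysis. They do not depend
on $P$, so they can be fixed before the grid is drawn.

\section{Mixing Silence with a Shifted Grid}
\label{sec:main}

We describe the algorithm with continuous random variables;
Appendix~\ref{app:finite} replaces them by finitely many bits. The parameters
are
\[
 R=1.7799,\qquad L=0.3402,\qquad M=10^4,\qquad \eps=10^{-5},
\]
and we put
\[
 T=\ln\frac R{R-1}\in(0.8251,\,0.8252),\qquad
 \lambda=(R-1)L=0.26532198.
\]
Since $(R-1)(e^T-1)=1$ and $L<T$, the function
\begin{equation}
 \label{eq:density}
 \frac{R-1}{1-\lambda}\bigl(e^x-\mathbf 1[x\le L]\bigr)\qquad(0\le x\le T)
\end{equation}
is a probability density.

\begin{algorithm}[H]
\caption{Silence-or-Grid}
\label{alg:main}
\begin{algorithmic}[1]
\State choose grid mode with probability $\lambda$, and silence mode otherwise
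\Statex \textbf{Silence mode:}
\State draw one threshold $X$ with density~\eqref{eq:density}
\For{each arriving item $i$}
  \State if $i$ does not fit in the buffer, seal the buffer
  \State add $i$ to the buffer and set the timer to $a_i+X$
\EndFor
\State whenever the timer expires, seal the buffer
\Statex \textbf{Grid mode:}
\State draw one offset $U$ uniformly from $[0,L)$
\For{each time in $U+L\mathbb Z$ at which items are pending}
  \State pack them by Lemma~\ref{lem:packing} with $\eta=2^{-M}$, and seal all bins
\EndFor
\end{algorithmic}
\end{algorithm}

We bound each mode block by block and then add the bounds.

\subsection{Next Fit on an offline block}

Let $\NF_X$ be the cost of silence mode with threshold $X$.

\begin{lemma}[Overflow bound]
\label{lem:nf}
For every bounded random threshold $X\ge0$,
\[
 \E[\NF_X]\le\sum_J\bigl(C_X(J)+2(k_J-1)\bigr).
\]
\end{lemma}

\begin{proof}
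Fix $X$ and put $g_n=\infty$. The delay of a bin is its lifetime as the
buffer, so the total delay is the time during which the buffer is nonempty.
This equals $\sum_{j=1}^n\min\{g_j,X\}$. Charge term $j$ to the block of item
$j$. Block $J$ receives at most $X+\sum_{j\in\gaps(J)}\min\{g_j,X\}$.

Charge the unit cost of a bin to the block of its first item. Cut $J$ at the
gaps with $X<g_j$, obtaining runs $J_1,\dots,J_\ell$. Suppose that the items
of $J_r$ open $m_r$ bins. No timer expires within a run. Therefore each of
these bins except the last consists of items of $J_r$, and together with the
first item of the next bin it has volume greater than one. Applying this to
the first, third, fifth, and later odd-numbered bins gives
$\lfloor m_r/2\rfloor<\vol(J_r)$. The inequality also holds if $m_r\le1$,
because sizes are positive. Hence the integer $\sum_r\lfloor m_r/2\rfloor$ is
less than $\vol(J)\le k_J$, and
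\[
 \sum_rm_r\le2(k_J-1)+\ell
 =2(k_J-1)+1+\sum_{j\in\gaps(J)}\mathbf 1[X<g_j].
\]
Add the two charges and take expectations.
\end{proof}

\subsection{Packing the phases with room}

In grid mode, a \emph{phase} is the interval $P$ of items served at one grid
point. The \emph{age} $w_i\in[0,L)$ is the time from $a_i$ to the first grid
point at or after $a_i$. A \emph{template} for $P$ is a partition of $P$ into
feasible bins, some possibly empty, where each bin has a declared age in
$[0,1]$ that is at least the age of each of its items. Every bin of a template
costs one plus its declared age. The template has \emph{room $\eta$} if some
bin has load at most $1-\eta$ and declared age at least $\max_{i\in P}w_i$.

\begin{lemma}[Packing with room]
\label{lem:packing}
For fixed $\eps,\eta\in(0,1]$, there is a polynomial-time algorithm that packs
any items with rational sizes and rational ages in $[0,1]$ at a cost of at
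most $1+\eps$ times the cost of every template with room $\eta$.
\end{lemma}

The algorithm is not given the template, and its bound has no additive term.
Appendix~\ref{app:packing} contains the proof. The cost bound proved there
also holds for real sizes and ages.

Let $Y$ be uniform on $[0,L)$. For an interval $I$, define
\[
 G(I)=\sum_{\text{phases }P\text{ meeting }I}\bigl(1+w_{\min(I\cap P)}\bigr).
\]
Items $j$ and $j+1$ share a phase exactly when $g_j\le w_j$, and then
$w_j=g_j+w_{j+1}$. Expanding each age in this way gives
$G(I)=1+w_{\max I}+\sum_{j\in\gaps(I)}c(g_j,w_j)$. Each $w_j$ is distributed
as $Y$, so
\begin{equation}
 \label{eq:G}
 \E[G(I)]=C_Y(I).
\end{equation}

\begin{lemma}[Grid bound]
\label{lem:grid}
The cost $\GRID$ of grid mode satisfies
\[
 \frac{\E[\GRID]}{1+\eps}\le\sum_J\Bigl[C_Y(J)
 +\Bigl(k_J+\frac{k_J-1}M\Bigr)\Bigl(1+\frac L2\Bigr)
 +\sum_{j\in\gaps(J)}(q_j-1)\,\E[c(g_j,Y)]\Bigr].
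\]
\end{lemma}

\begin{proof}
Fix the offset and a phase $P$. Apply Lemma~\ref{lem:relay}(ii) to every block
$J$ meeting $P$. For each $I\in\mathcal I_J$ that meets $P$, form a bin from
the items assigned to $I$ and declare its age to be $w_{\min(I\cap P)}$. Ages
are nonincreasing within a phase, so these bins form a template. The block
containing $\min P$ gives it room $2^{-M}$. Summing Lemma~\ref{lem:packing}
over the phases yields, for every offset,
\begin{equation}
 \label{eq:grid-pathwise}
 \GRID\le(1+\eps)\sum_J\sum_{I\in\mathcal I_J}G(I).
\end{equation}
By~\eqref{eq:G} and Lemma~\ref{lem:relay},
\[
 \sum_{I\in\mathcal I_J}\E[G(I)]
 \le\Bigl(k_J+1+\frac{k_J-1}M\Bigr)\Bigl(1+\frac L2\Bigr)
 +\sum_{j\in\gaps(J)}q_j\,\E[c(g_j,Y)].
\]
Separating the terms that make up $C_Y(J)$ gives the claim.
\end{proof}

\subsection{The combined waiting rule}

Let $Z$ equal $Y$ with probability $\lambda$, and $X$ otherwise. Since
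$\lambda/L=R-1$, equation~\eqref{eq:density} shows that $Z$ has density
$(R-1)e^z$ on $[0,T]$. For $0\le g\le T$,
\[
 \E[c(g,Z)]=\int_0^g\bigl(R-(R-1)e^z\bigr)\,dz+(R-1)(e^g-1)=Rg.
\]
For $g\ge T$ we have $c(g,Z)=1+Z$ almost surely. Therefore
\begin{equation}
 \label{eq:clock}
 1+\E[Z]=RT,\qquad
 \lambda\,\E[c(g,Y)]\le\E[c(g,Z)]\le Rg\quad\text{for all }g\ge0.
\end{equation}

\begin{theorem}[Main upper bound]
\label{thm:main}
There is a randomized polynomial-time algorithm that uses a constant number of
fair bits and is strictly $1.78$-competitive against an oblivious adversary.
\end{theorem}

\begin{proof}
Put $\mu=\lambda(1+L/2)<0.31046$. Add Lemmas~\ref{lem:nf} and~\ref{lem:grid}
with weights $1-\lambda$ and $\lambda$, and use
$(1-\lambda)C_X(J)+\lambda C_Y(J)=C_Z(J)$. The contribution of block $J$ to
$\E[\ALG]/(1+\eps)$ is at most
\[
 C_Z(J)+\mu+\Bigl(2(1-\lambda)+\mu+\frac\mu M\Bigr)(k_J-1)
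 +\sum_{j\in\gaps(J)}(q_j-1)\,\lambda\,\E[c(g_j,Y)].
\]
By~\eqref{eq:C}, \eqref{eq:clock}, and $q_j\ge1$, this is at most
\[
 (RT+\mu)+\Bigl(2(1-\lambda)+\mu+\frac\mu M\Bigr)(k_J-1)+R\sigma_J.
\]
The parameters satisfy
\begin{align*}
 RT+\mu&<1.46878+0.31046=1.77924<R,\\
 2(1-\lambda)+\mu+\mu/M&<1.46936+0.31046+0.00004=1.77986<R.
\end{align*}
Thus block $J$ contributes at most $R(k_J+\sigma_J)$, and
Lemma~\ref{lem:blocks} gives
\begin{equation}
 \label{eq:continuous}
 \E[\ALG]\le(1+\eps)R\cdot\OPT.
\end{equation}
Appendix~\ref{app:finite} implements the algorithm with a constant number of
bits at a further factor of $(1+\eps)^3$. Finally, $(1+\eps)^4R<1.78$.
\end{proof}

\section{An Optimal Deterministic Threshold}
\label{sec:det}

Lu, Ren, and Liu run silence mode with threshold $\sqrt3-1$ and prove the ratio
$1+\sqrt3$. Their analysis saves a bin at each silence cut.
Lemma~\ref{lem:nf} saves one in every offline block, even if no timer expires
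between blocks. That saving pays for a full unit of waiting.

\begin{theorem}
\label{thm:det}
Silence mode with the fixed threshold $X=1$ satisfies
\begin{equation}
 \label{eq:det}
 \NF_1\le\sum_J(2k_J+\sigma_J)\le2\OPT.
\end{equation}
Hence the optimal deterministic competitive ratio is exactly $2$, with or
without a polynomial bound on the running time.
\end{theorem}

\begin{proof}
Inside a block, Lemma~\ref{lem:blocks} gives $g_j\le1$ and $q_j\ge1$, so
$c(g_j,1)=g_j\le q_jg_j$. Thus $C_1(J)\le2+\sigma_J$, and Lemma~\ref{lem:nf}
proves~\eqref{eq:det}. No deterministic algorithm has ratio below $2$, even on
inputs of total size at most one; see~\cite{dooly}
and~\cite[Theorem~6.2]{lrl}.
\end{proof}

\section{A Lower Bound for Efficient Algorithms}
\label{sec:lower}

The relay adds a bin to each block. In general an efficient algorithm must pay
for such a bin, and it must also decide how long to wait for further items. We
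show that the two costs add. Let $\theta=0.8526\ldots$ be the solution of
$\theta e^\theta=2$, and put
\[
 R_*=\frac2{2-\theta}=1.7430\ldots.
\]

\begin{theorem}
\label{thm:lower}
If a randomized polynomial-time algorithm is strictly $\rho$-competitive
against an oblivious adversary for some $\rho<R_*$, then
$\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
We first choose random arrival times. Fix an integer $K$, and let
$E_1,\dots,E_K$ be independent exponential variables of mean one. Put
$d_i=\infty$ if $E_i>\theta$ or $i=K$, and $d_i=\lceil KE_i\rceil/K$
otherwise. Let $N$ be the first index with $d_N=\infty$. Set $t_1=0$ and
$t_{i+1}=t_i+d_i$ for $i<N$. As $K\to\infty$,
\begin{align*}
 \E[N]&=\sum_{i=0}^{K-1}(1-e^{-\theta})^i\longrightarrow e^\theta,\\
 \E[t_N]&\le\E[N]\Bigl(\int_0^\theta xe^{-x}\,dx+\frac1K\Bigr)
 \longrightarrow e^\theta-1-\theta.
\end{align*}
Since $e^\theta=2/\theta$, we have $(2+e^\theta)/(1+e^\theta-\theta)=R_*$. We
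can therefore fix $K$, depending only on $\rho$, so that
\[
 \gamma=2+\E[N]-\rho\bigl(2+\E[t_N]\bigr)>0.
\]

An instance of the NP-complete problem \textsc{Partition}~\cite{gj} consists
of positive integers $b_1,\dots,b_m$ with sum $2S$, and asks for a subset with
sum $S$. We may assume that $S$ is an integer and that every $b_x\le S$. At
time zero, release items of sizes $2b_x/(2S+1)$. At each of the times
$t_2,\dots,t_N$, release a \emph{probe} of size $1/(K(2S+1))$. On a
yes-instance, the initial items fit in two bins, and either bin has room for
all probes. In that case $\OPT\le2+t_N$.

Let $A$ be the number of online bins containing initial items. A set of
initial items fits in a bin exactly when its integers sum to at most $S$. Thus
$A\ge2$, and $A=2$ exhibits a solution of the instance.

For $i\le N$, let $t_i+y_i$ be the time of the algorithm's last seal if nothing
arrives after $t_i$. The value $y_i$ depends only on the seed and on
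$t_1,\dots,t_i$. The actual execution agrees with this hypothetical one until
the next arrival. So some item is pending throughout
$[t_i,t_i+\min\{d_i,y_i\})$, and the total delay is at least
$\sum_{i\le N}\min\{d_i,y_i\}$. If $i<N$ and $y_i<d_i$, then nothing is
pending just before $t_{i+1}$, and the probe at $t_{i+1}$ is the oldest item
of its bin. These bins are distinct and contain no initial item. Since
$c(d_N,y_N)=1+y_N$, we obtain
\[
 \ALG\ge A-1+\sum_{i\le N}c(d_i,y_i).
\]
The function $c$ is nondecreasing in its first argument, and $d_i\ge E_i$. For
every fixed $y\ge0$,
\[
 \E[c(d_i,y)]\ge\E[c(E_i,y)]=(1-e^{-y})+e^{-y}=1.
\]
The event $N\ge i$ and the value $y_i$ are determined by the seed and
$E_1,\dots,E_{i-1}$. Conditioning on these gives
$\E[\ALG]\ge2-\Pr[A=2]+\E[N]$. On a yes-instance, competitiveness gives
$\E[\ALG]\le\rho(2+\E[t_N])$, and hence $\Pr[A=2]\ge\gamma$.

The possible sequences $(t_1,\dots,t_N)$ form a fixed finite set of rational
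sequences. Run the algorithm once on each, and accept if some run has $A=2$.
This polynomial-time test never accepts a no-instance, and it accepts a
yes-instance with probability at least $\gamma$. A constant number of
repetitions puts \textsc{Partition} in $\mathrm{RP}$.
\end{proof}

\section{Exact Packing and Offline Approximation}
\label{sec:beyond}

Exact packing permits a ratio below $R_*$. The reason is
that~\eqref{eq:det} charges the optimal span only once, whereas the grid is
relatively cheap per bin and expensive per unit of span.

\begin{theorem}
\label{thm:oracle}
With unrestricted computation, there is a strictly $5/3$-competitive
randomized algorithm against an oblivious adversary.
\end{theorem}

\begin{proof}
With probability $1/3$, run silence mode with $X=1$. Otherwise use a uniformly
shifted grid with $L=1$, and pack every phase at minimum cost. Restricting the
optimal bins to the phases bounds the cost of this grid by the sum of $G(I)$
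over their hulls $I$. For $Y$ uniform on $[0,1)$ we have $\E[c(g,Y)]\le2g$.
By~\eqref{eq:G}, the expected grid cost is at most
$\sum_J(\tfrac32k_J+2\sigma_J)$, as in~\cite[Appendix~C]{lrl}. Together
with~\eqref{eq:det}, this gives
\[
 \E[\ALG]\le\sum_J\Bigl[\tfrac13(2k_J+\sigma_J)
 +\tfrac23\bigl(\tfrac32k_J+2\sigma_J\bigr)\Bigr]=\tfrac53\OPT.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:offline}
The offline problem has a deterministic polynomial-time $1.78$-approximation.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} with each of its constantly many
seeds, and return the cheapest schedule.
\end{proof}

Table~\ref{tab:results} compares these bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
Algorithm class & Upper bound in~\cite{lrl} & New upper bound & Lower bound\\
\midrule
Randomized, polynomial & $2$ & $1.78$ & $1.743$ (new)$^{*}$\\
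Randomized, unrestricted & $1+1/\sqrt2$ & $5/3$ & $e/(e-1)$\\
Deterministic, polynomial & $1+\sqrt3$ & $2$ & $2$\\
Deterministic, unrestricted & $(3+\sqrt5)/2$ & $2$ & $2$\\
Offline, polynomial & $2$ & $1.78$ & $3/2^{\dagger}$\\
\bottomrule
\end{tabular}
\caption{Strict ratios. The lower bounds not marked as new appear
in~\cite{lrl}. $^{*}$Unless $\mathrm{NP}=\mathrm{RP}$.
$^{\dagger}$Unless $\mathrm P=\mathrm{NP}$.}
\label{tab:results}
\end{table}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

Accounting by offline blocks determines the deterministic ratio, and the relay
makes periodic batching useful to an efficient algorithm. Two online gaps
remain.

\paragraph{Efficient algorithms.}
Unless $\mathrm{NP}=\mathrm{RP}$, the best strict randomized ratio lies between
$R_*$ and $1.78$. On the inputs of Section~\ref{sec:lower}, grid mode keeps all
its bins waiting, whereas the lower bound charges for the wait of only one.
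Can nearly full bins be sealed early without losing the comparison with the
optimum? A ratio below two with a practical running time would also be of
interest.

\paragraph{Unrestricted algorithms.}
The best randomized ratio lies between $e/(e-1)$ and $5/3$. Whether capacity
raises it above $e/(e-1)$ remains open.

\appendix

\section{Finite Randomness for the Mixed Rule}
\label{app:finite}

We complete the proof of Theorem~\ref{thm:main}. Note that $L$ is an integer
multiple of $\eps$.

Treat every item as arriving at the first multiple of $\eps$ at or after its
true arrival. This raises the span of each optimal bin by at most $\eps$. The
true delay of an online bin exceeds its delay on the rounded input by at most
$\eps$. Since every bin costs at least one, the rounding loses a factor of at
most $(1+\eps)^2$ in the ratio.

On the rounded input, round $X$ and $U$ down to multiples of $\eps$. All gaps
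are multiples of $\eps$, so no comparison $X<g_j$ changes. Silence mode
therefore forms the same bins and seals them no later. Likewise, no item
changes its phase and no age increases, so no $G(I)$ increases.
Inequality~\eqref{eq:grid-pathwise} holds for every offset. The bounds on both
modes, and hence~\eqref{eq:continuous}, remain valid.

The result is a fixed distribution over finitely many deterministic
polynomial-time algorithms with rational parameters. Approximate it by a
distribution with dyadic probabilities, each at most $1+\eps$ times the
original one. This loses one more factor of $1+\eps$, and the new distribution
can be sampled with a constant number of fair bits.

\section{Deferred Proof of the Packing Lemma}
\label{app:packing}

We prove Lemma~\ref{lem:packing}. Let $n$ now denote the number of items in
the phase. Choose a constant $\delta\le\eps\eta/9$ such that $1/\delta$ is a
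positive integer.

\subsection{Rounding and enumeration}

Round each age up to a multiple of $\delta$, called the item's \emph{level}.
An item is \emph{large} if its size exceeds $\delta$, and \emph{small}
otherwise. In a level with $N$ large items, sort them by nonincreasing size
and put $\nu=\lfloor\delta^2N\rfloor$. If $\nu=0$, leave them unchanged.
Otherwise divide them into consecutive groups of $\nu$ items, the last
possibly smaller. Set the first group aside, and raise every other size to the
largest size in its group. In the first case $N<1/\delta^2$, and in the second
$\nu\ge\delta^2N/2$. So at most $2/\delta^2$ large sizes remain in each level.

A \emph{type} is a level together with one of its rounded large sizes. A
\emph{configuration} is a level $\ell$ together with a possibly empty multiset
of types of level at most $\ell$ and of total size at most one. The number of
configurations is bounded by a function of $\delta$. We can therefore
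enumerate in polynomial time all multisets of at most $n+1$ configurations
that hold exactly the large items not set aside.

For each such multiset, open its bins and insert those large items, counting
them at their rounded sizes. Then take the small items in order of
nonincreasing level. Put each in any bin of at least its own level in which it
fits, and \emph{reject} it if there is none. Pack the rejected items into new
bins by Next Fit, and give each set-aside item its own bin. Discard empty
bins, and return the cheapest packing over all trials.

\subsection{Comparison with a template}

Take a template of cost $C$ with room $\eta$, and fix a bin $B^*$ that
provides the room. Delete all empty bins other than $B^*$. There remain
$m\le\min\{C,n+1\}$ bins. Rounding their declared ages up to levels gives cost
at most $C+\delta m$.

In each level, remove the large items and, for every $i>\nu$, put the $i$th
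largest in the former place of the $(i-\nu)$th largest. Its rounded size is at
most the size of the item it replaces, so no load increases. The large items
of this modified template define one of the enumerated trials. We bound the
cost of that trial.

Suppose that it rejects an item, and let $\ell$ be the level of the last item
rejected. Call a bin or a small item \emph{old} if its level is at least
$\ell$. All rejected items are old. Let $V$ be the total capacity that the
large items leave free in old bins. In the modified template, all old small
items lie in old bins, and $B^*$ is an old bin with free space at least
$\eta$. The old small items therefore have volume at most $V-\eta$. At the
last rejection, every old bin has free space less than $\delta$, and all small
items placed so far are old. So the trial places old small items of volume
more than $V-\delta m$. Consequently
\[
 0<\text{rejected volume}<\delta m-\eta.
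\]
In particular $1<\delta m/\eta$. This is where room removes the additive term.
Any two consecutive Next-Fit bins have total load above one, so the rejected
items use at most $2\delta m+1\le(2\delta+\delta/\eta)m$ bins. The bound
$(2\delta+\delta/\eta)m$ also holds if nothing is rejected.

There are at most $m/\delta$ large items, so at most $\delta m$ are set aside.
Every additional bin costs at most two. The trial therefore costs at most
\[
 C+\delta m+2\Bigl(3\delta+\frac\delta\eta\Bigr)m
 \le\Bigl(1+\frac{9\delta}\eta\Bigr)C\le(1+\eps)C.
\]
This proves Lemma~\ref{lem:packing}.\qed

\end{document}
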